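\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{enumitem}
\usepackage[unicode,hidelinks]{hyperref}
\numberwithin{equation}{section}
\setlist[enumerate]{leftmargin=2.6em,itemsep=2pt,topsep=4pt}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\title[A short proof of endpoint exclusion]{A Short Proof of Endpoint Exclusion for Bounded Damping on the Flat Two-Torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

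\begin{document}
\begin{abstract}
Deng recently showed that $\|(-\Delta-s^2+isW)^{-1}\|_{L^2\to L^2}=o(|s|)$ for each nonzero bounded damping $W\ge0$ on the standard flat two-torus, and that the square root of the energy of damped waves is $o(t^{-1/2})$, uniformly for bounded data in $H^2\times H^1$. We give a shorter proof of the full theorem. One orthogonality identity takes the place of the reduction to a one-dimensional equation, and one compactness argument covers all real frequencies. The energy decay then follows from Plancherel's theorem in time, with no generator resolvent and no semigroup decay theorem.
\end{abstract}
\maketitle

\section{Introduction and main results}\label{sec:intro}
\subsection{Background}
Let $X=(\R/2\pi\Z)^2$, and let $m$ be Lebesgue measure on $X$, scaled to have mass one. Fix a damping coefficient
\begin{equation}\label{eq:W}
 0\le W\in L^\infty(X),\qquad \int_XW\dd m>0.
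\end{equation}
The damped wave equation and its energy are
\begin{equation}\label{eq:wave}
 u_{tt}-\Delta u+Wu_t=0,\qquad
 E(u,t)=\frac12\int_X\bigl(|\nabla u|^2+|u_t|^2\bigr)\dd m.
\end{equation}
A Fourier transform in time leads to the operators
\[
 P_W(s)=-\Delta-s^2+isW:H^2(X)\longrightarrow L^2(X),\qquad s\in\R.
\]
The bound $E(u,t)^{1/2}=O(t^{-1/2})$ for data in $H^2\times H^1$ follows from the work of Anantharaman and L\'eautaud \cite{AL} and the Schr\"odinger observability theorem of Burq and Zworski \cite{BZ19}. Kleinhenz \cite{Kl} asked whether some $W$ saturates this bound, in the sense that there are $C>0$, real $s_j$, and $v_j\in H^2(X)$ with
\begin{equation}\label{eq:endpoint}
 |s_j|\to\infty,\qquad \norm{v_j}_{L^2}=1,\qquad
 \norm{P_W(s_j)v_j}_{L^2}\le C/|s_j|.
\end{equation}
Deng \cite{Deng} showed that the answer is no, and improved the decay to $o(t^{-1/2})$. The purpose of this note is to give a simpler proof of Deng's theorem.

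\subsection{Notation and the main theorem}
The norm and inner product of $L^2(X,m)$ are $\norm\cdot$ and $\ip\cdot\cdot$, and $\widehat f(k)=\int_Xfe^{-ik\cdot x}\dd m$ for $k\in\Z^2$. We put
\[
 Z=\{W=0\},\qquad
 \mathcal N(u_0,u_1)=\norm{u_0-\widehat u_0(0)}_{H^2}+\norm{u_1}_{H^1}.
\]
By \eqref{eq:W}, the set $X\setminus Z$ has positive measure.

\begin{theorem}[Deng {\cite[Theorem 1.1]{Deng}}]\label{thm:main}
Let $W$ satisfy \eqref{eq:W}.
\begin{enumerate}[label=(\roman*)]
\item The map $P_W(s):H^2(X)\to L^2(X)$ is invertible for all real $s\ne0$, and $\norm{P_W(s)^{-1}}_{L^2\to L^2}=o(|s|)$ as $|s|\to\infty$.
\item No sequence satisfies \eqref{eq:endpoint}.
\item There is a function $\varepsilon_W:[1,\infty)\to[0,\infty)$, determined by $W$ and tending to zero at infinity, such that the solution of \eqref{eq:wave} with any data $(u_0,u_1)\in H^2(X)\times H^1(X)$ obeys
\[
 E(u,t)^{1/2}\le\varepsilon_W(t)\,t^{-1/2}\mathcal N(u_0,u_1),\qquad t\ge1.
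\]
\end{enumerate}
\end{theorem}

Besides elementary Hilbert space theory and Fourier analysis, the proof uses three textbook facts.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F:zero} If $w\in H^1(X)$, then $\nabla w=0$ a.e.\ on $\{w=0\}$ \cite[Lemma 7.7]{GT}. Applying this twice, all derivatives of order at most two of a function $w\in H^2(X)$ vanish a.e.\ on $\{w=0\}$.
\item\label{F:trig} A nonzero trigonometric polynomial is real analytic, so its zero set has measure zero.
\item\label{F:wp} Equation \eqref{eq:wave} is well posed in $H^1\times L^2$, as a bounded perturbation of the free wave equation \cite[Section 3.1]{Pazy}, and the energy of each solution is nonincreasing. For data $(u_0,u_1)\in H^2\times H^1$, the solution lies in $C([0,\infty);H^2)\cap C^2([0,\infty);L^2)$, and $u_t$ is the solution with data $(u_1,\Delta u_0-Wu_1)$.
\end{enumerate}

\subsection{Outline of the proof}
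Section~\ref{sec:reduction} states one inequality, valid for all real $s$, which contains parts (i) and (ii). If it fails, we obtain a sequence of quasimodes. Section~\ref{sec:limits} shows that their Fourier coefficients tend to zero uniformly. Section~\ref{sec:equi} shows that such functions cannot avoid the damping. Section~\ref{sec:decay} derives part (iii) from the same inequality.

The idea of studying the largest Fourier coefficient comes from \cite{Deng}. So do the modulated weak limits, the use of \ref{F:zero} and \ref{F:trig} (there in one variable), and the equidistribution statement. The lattice point count behind equidistribution goes back to Zygmund \cite{Zyg}.

The main new step is the identity \eqref{eq:orth}. It replaces the diagonal extraction, the classification of frequency subgroups, the change of coordinates, the averaging of $W$, and the one-dimensional equation in \cite[Sections 6--7]{Deng}. It does not require $|s_j|\to\infty$, so invertibility and the low frequencies need no separate treatment. By truncating in frequency before forming densities, we also avoid a separate $L^4$ estimate for quasimodes. Finally, \cite{Deng} obtains (iii) by estimating the resolvent of the generator, constructing a majorant of positive increase, and applying the theorem of Rozendaal, Seifert and Stahn \cite{RSS}. We use a time cutoff and Plancherel's theorem instead. This device is well known: see Burq and Zworski \cite{BZ04} and, for damped waves, L\'eautaud \cite{Lea}.

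\section{Reduction to quasimodes}\label{sec:reduction}
\subsection{An estimate at all frequencies}
\begin{proposition}\label{prop:main}
For each $\eta>0$ there is a constant $C_\eta$, depending only on $\eta$ and $W$, such that
\begin{equation}\label{eq:main}
 |s|\,\norm v\le(C_\eta+\eta s^2)\norm{P_W(s)v},
 \qquad s\in\R,\quad v\in H^2(X).
\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i) and (ii), assuming Proposition~\ref{prop:main}]
Let $s\ne0$. As a bounded perturbation of $-\Delta$, the operator $P_W(s)$ is closed on $L^2$ with domain $H^2$, and its adjoint is $P_W(-s)$. Both are bounded below by \eqref{eq:main}. Hence $P_W(s)$ is injective with closed and dense range, so it is invertible. Moreover,
\[
 |s|^{-1}\norm{P_W(s)^{-1}}_{L^2\to L^2}\le C_\eta s^{-2}+\eta
\]
for every $\eta>0$, which gives (i). Along a sequence as in \eqref{eq:endpoint}, the left side would be at least $1/C$. This gives (ii).
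\end{proof}

\subsection{The contradiction sequence}
Suppose that Proposition~\ref{prop:main} fails for some $\eta>0$. For each $j\ge1$ we can then find $s_j\in\R$ and $v_j\in H^2(X)$ such that
\[
 \norm{v_j}=1,\qquad (j+\eta s_j^2)\norm{f_j}<|s_j|,
 \qquad\text{where }f_j=P_W(s_j)v_j.
\]
In particular $s_j\ne0$. Since $j+\eta s_j^2\ge2|s_j|\sqrt{j\eta}$, we have $\norm{f_j}\to0$. The identity $\operatorname{Im}\ip{f_j}{v_j}=s_j\norm{W^{1/2}v_j}^2$ gives
\[
 \norm{W^{1/2}v_j}^2\le\frac1{j+\eta s_j^2},
 \qquad\text{and hence}\qquad
 \norm{s_jWv_j}^2\le\frac{\norm W_\infty}{\eta}.
\]
Put $g_j=(-\Delta-s_j^2)v_j=f_j-is_jWv_j$, and note that $g_j=f_j$ on $Z$. For some constant $K$, therefore,
\begin{equation}\label{eq:seq}
 \norm{v_j}=1,\qquad \norm{g_j}\le K,\qquad
 \norm{W^{1/2}v_j}\to0,\qquad \norm{\mathbf1_Zg_j}\to0.
\end{equation}
The next two sections show that \eqref{eq:seq} is impossible.

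\section{Modulated limits and an orthogonality identity}\label{sec:limits}
\begin{lemma}\label{lem:coeff}
Under \eqref{eq:seq}, we have $\sup_{k\in\Z^2}|\widehat v_j(k)|\to0$.
\end{lemma}
\begin{proof}
Otherwise there are $\delta>0$ and $k_j\in\Z^2$ with $|\widehat v_j(k_j)|\ge\delta$ along a subsequence. Passing to a further subsequence, we have weak limits in $L^2(X)$,
\[
 w_j:=e^{-ik_j\cdot x}v_j\rightharpoonup w,\qquad
 h_j:=e^{-ik_j\cdot x}g_j\rightharpoonup h.
\]
Then $|\widehat w(0)|\ge\delta$. By \eqref{eq:seq}, both $W^{1/2}w_j$ and $\mathbf1_Zh_j$ tend to zero in $L^2$, so
\begin{equation}\label{eq:disjoint}
 w=0\ \text{ a.e.\ on }X\setminus Z,\qquad h=0\ \text{ a.e.\ on }Z.
\end{equation}

The definition of $g_j$, read at the frequency $k_j+q$, says that
\[
 \widehat h_j(q)=\bigl(|q|^2+a_j(q)\bigr)\widehat w_j(q),
 \qquad a_j(q)=2k_j\cdot q+|k_j|^2-s_j^2.
\]
Let $\Sigma=\{q\in\Z^2:\widehat w(q)\ne0\}$. At each $q\in\Sigma$, the real affine functions $a_j$ converge to $\widehat h(q)/\widehat w(q)-|q|^2$. Choose a maximal affinely independent subset of $\Sigma$, which has at most three points, and a real affine function $a$ on $\R^2$ equal to $\lim a_j$ at these points. Every point of $\Sigma$ is an affine combination of the chosen points, so $a_j\to a$ pointwise on $\Sigma$. With $p(q)=|q|^2+a(q)$, we obtain
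\begin{equation}\label{eq:limit}
 p(q)\widehat w(q)=\widehat h(q),\qquad q\in\Sigma.
\end{equation}
As $\widehat w$ vanishes off $\Sigma$, it follows that $p\widehat w\in\ell^2(\Z^2)$. Since $p(q)/|q|^2\to1$ at infinity, this means that $w\in H^2(X)$.

Let $L=p(-i\nabla)$, a differential operator of order two. By \ref{F:zero} and \eqref{eq:disjoint}, $Lw=0$ a.e.\ on $X\setminus Z$, while $h=0$ a.e.\ on $Z$. Parseval's identity and \eqref{eq:limit} now give
\begin{equation}\label{eq:orth}
 0=\ip{Lw}h=\sum_{q\in\Sigma}p(q)\widehat w(q)\overline{\widehat h(q)}
 =\sum_{q\in\Sigma}|p(q)\widehat w(q)|^2.
\end{equation}
Thus $\Sigma$ lies in the bounded set $\{p=0\}$, and $w$ is a trigonometric polynomial. It vanishes a.e.\ on $X\setminus Z$, so $w=0$ by \ref{F:trig}. This contradicts $|\widehat w(0)|\ge\delta$.
\end{proof}

\section{Equidistribution and endpoint exclusion}\label{sec:equi}
\subsection{Densities on a shell}
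For $R>0$, let $S_j=\{k\in\Z^2:\bigl||k|^2-s_j^2\bigr|\le R\}$.

\begin{lemma}\label{lem:equi}
Fix $R$. Suppose that $\widehat\phi_j$ is supported in $S_j$, that $\norm{\phi_j}\le1$, and that $\sup_k|\widehat\phi_j(k)|\to0$. Then $d_j:=|\phi_j|^2-\norm{\phi_j}^2$ tends weakly to zero in $L^2(X)$.
\end{lemma}
\begin{proof}
We have $\widehat d_j(0)=0$ and, for $q\ne0$,
\[
 \widehat d_j(q)=\sum_k\widehat\phi_j(k+q)\overline{\widehat\phi_j(k)}.
\]
If $k,k+q\in S_j$, the pair of integers $(|k|^2,|k+q|^2)$ has at most $(2R+1)^2$ possible values. Each value places $k$ on two circles with distinct centers, which meet in at most two points. The sum therefore has at most $M=2(2R+1)^2$ nonzero terms. Consequently $|\widehat d_j(q)|\le M\sup_k|\widehat\phi_j(k)|^2\to0$ and, by Cauchy--Schwarz,
\[
 \norm{d_j}^2\le M\sum_{q,k}|\widehat\phi_j(k+q)|^2|\widehat\phi_j(k)|^2\le M.
\]
A bounded sequence in $L^2$ whose Fourier coefficients each tend to zero is weakly null.
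\end{proof}

\subsection{Proof of Proposition~\ref{prop:main}}
Let $v_j$ satisfy \eqref{eq:seq}. Fix $R>0$, and define $\phi_j$ by $\widehat\phi_j=\mathbf1_{S_j}\widehat v_j$. Off $S_j$ we have $|\widehat v_j|\le|\widehat g_j|/R$, so $\norm{v_j-\phi_j}\le K/R$. Hence
\[
 1-K^2/R^2\le\norm{\phi_j}^2\le1,\qquad
 \norm{W^{1/2}\phi_j}\le\norm W_\infty^{1/2}K/R+o(1).
\]
By Lemma~\ref{lem:coeff}, we may apply Lemma~\ref{lem:equi} and test against $W$. This gives
\[
 \norm{\phi_j}^2\int_XW\dd m=\norm{W^{1/2}\phi_j}^2+o(1).
\]
Letting $j\to\infty$, we conclude that
\[
 \Bigl(1-\frac{K^2}{R^2}\Bigr)\int_XW\dd m\le\norm W_\infty\frac{K^2}{R^2}.
\]
For large $R$ this contradicts \eqref{eq:W}.\qed

\section{From the stationary estimate to energy decay}\label{sec:decay}
We prove Theorem~\ref{thm:main}(iii). In this section $C$ denotes constants that depend only on $W$. By homogeneity we may assume that $\mathcal N(u_0,u_1)\le1$.

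\subsection{Normalization and time cutoff}
Integrating \eqref{eq:wave} over $X$ shows that $\int_X(u_t+Wu)\dd m$ is independent of $t$. We subtract a constant from $u$ so that this integral is zero; neither $E$ nor $\mathcal N$ changes. The mean $c(t)=\int_Xu\dd m$ then satisfies
\[
 c\int_XW\dd m=-\int_Xu_t\dd m-\int_XW(u-c)\dd m,
\]
so Poincar\'e's inequality yields
\begin{equation}\label{eq:poincare}
 \norm{u(t)}\le CE(u,t)^{1/2}.
\end{equation}
By \ref{F:wp}, the energies of $u$ and $u_t$ are nonincreasing, and both are initially at most $C$. Therefore
\begin{equation}\label{eq:bounded}
 \norm{u(t)}+\norm{u_t(t)}+\norm{u_{tt}(t)}\le C,\qquad t\ge0.
\end{equation}

Fix a real $\chi\in C_c^\infty((0,1))$ with $\int\chi^2=1$. For $T\ge1$ put $\chi_T(t)=\chi(t/T)$ and $y=\chi_Tu$, extended by zero to $t\in\R$. Then
\begin{equation}\label{eq:cutoff}
 y_{tt}-\Delta y+Wy_t=z,\qquad z:=2\chi_T'u_t+(\chi_T''+W\chi_T')u.
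\end{equation}
Here $y\in C_c(\R;H^2)\cap C_c^2(\R;L^2)$ and $z\in C_c^1(\R;L^2)$. Let $\norm\cdot_*$ and $\ip\cdot\cdot_*$ refer to $L^2(\R\times X)$. The $n$th derivative of $\chi_T$ has norm $O(T^{1/2-n})$ in $L^2(\R)$, so \eqref{eq:bounded} implies
\begin{equation}\label{eq:sizes}
 \norm z_*+\norm{z_t}_*+\norm{\chi_T'u}_*\le CT^{-1/2},\qquad
 \norm{y_{tt}}_*\le CT^{1/2}.
\end{equation}

\subsection{The kinetic energy}
Let $\widetilde y$ and $\widetilde z$ be the unitary Fourier transforms of $y$ and $z$ in $t$. By \eqref{eq:cutoff}, $P_W(s)\widetilde y(s)=\widetilde z(s)$. Apply \eqref{eq:main} to $\widetilde y(s)$ and multiply by $\norm{s\widetilde y(s)}$:
\[
 \norm{s\widetilde y(s)}^2\le C_\eta\norm{s\widetilde y(s)}\,\norm{\widetilde z(s)}
 +\eta\norm{s^2\widetilde y(s)}\,\norm{s\widetilde z(s)}.
\]
Integrating in $s$ and using Cauchy--Schwarz and Plancherel's theorem, we get
\[
 \norm{y_t}_*^2\le C_\eta\norm{y_t}_*\norm z_*+\eta\norm{y_{tt}}_*\norm{z_t}_*.
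\]
The first term on the right is at most $\frac12\norm{y_t}_*^2+\frac12C_\eta^2\norm z_*^2$. Hence, by \eqref{eq:sizes},
\begin{equation}\label{eq:kinetic}
 \norm{y_t}_*^2\le C\bigl(\eta+C_\eta^2/T\bigr).
\end{equation}

\subsection{Completion of the main theorem}
Set $I=\int_0^T\chi_T(t)^2E(u,t)\dd t$. Monotonicity of the energy gives $I\ge TE(u,T)$, and \eqref{eq:poincare} gives $\norm y_*\le CI^{1/2}$. Pair \eqref{eq:cutoff} with $y$ and take real parts. The damping term is the integral of $\frac12\partial_t(W|y|^2)$, which is zero, so
\[
 \norm{\nabla y}_*^2=\norm{y_t}_*^2+\operatorname{Re}\ip zy_*
 \le\norm{y_t}_*^2+C(I/T)^{1/2}.
\]
Since $\chi_Tu_t=y_t-\chi_T'u$, it follows from \eqref{eq:sizes} that
\[
 2I=\norm{\nabla y}_*^2+\norm{y_t-\chi_T'u}_*^2
 \le3\norm{y_t}_*^2+C/T+C(I/T)^{1/2}.
\]
The last term is at most $I+C^2/(4T)$. Absorbing $I$ and using \eqref{eq:kinetic}, we find a constant $C_W$, depending only on $W$, such that
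\[
 TE(u,T)\le I\le C_W\Bigl(\eta+\frac{1+C_\eta^2}T\Bigr),
 \qquad T\ge1,\quad\eta>0.
\]
Part (iii) thus holds with
\[
 \varepsilon_W(t)^2=C_W\inf_{\eta>0}\Bigl(\eta+\frac{1+C_\eta^2}t\Bigr),
\]
which depends only on $W$ and tends to zero as $t\to\infty$.\qed

\begin{remark}[Other flat two-tori]
The same proof gives Theorem~\ref{thm:main} on every flat two-torus, with $\Z^2$ replaced by the dual lattice. Integrality was used only to bound the number of $k$ with $k,k+q\in S_j$, uniformly in $j$ and $q\ne0$. In general, let $\rho$ be the length of a shortest nonzero dual vector, and write $k+q/2=(\alpha,\beta)$ in an orthonormal basis with first vector $q/|q|$. Then
\[
 |k+q|^2-|k|^2=2\alpha|q|,\qquad
 \tfrac12\bigl(|k+q|^2+|k|^2\bigr)=\tfrac14|q|^2+\alpha^2+\beta^2.
\]
The first identity gives $|\alpha|\le R/\rho$. The second then confines $\beta^2$ to an interval of length $\ell=2R+R^2/\rho^2$. So $k$ lies in one of two rectangles with sides $2R/\rho$ and $\sqrt\ell$, and the number of lattice points in these is bounded in terms of $R$ and $\rho$. For related $L^4$ estimates on irrational tori, see \cite{BBZ}.
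\end{remark}

\end{document}
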